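\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Avg}{\operatorname*{Avg}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Instability of ellipsoids]
{Instability of Ellipsoids in the Hausdorff-Young Inequality for Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $q$ is an even integer, ellipsoids maximize the $L^q$ norm of the Fourier
transform of an indicator function, among subsets of $\reals^d$ of prescribed measure.
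Whether they do so for every $q>2$ has been an open question.
It is shown that the answer is negative in every dimension $d\ge2$.
If $2<q<2+\frac2{d+1}$ then ellipsoids are not even local maximizers,
and neither is any convex body with smooth boundary.
In the plane, regular polygons with a large even number of sides do better than the disk.
The exponent $2+\frac2{d+1}$ is the exact threshold for instability of the ball
under even perturbations of high frequency.
\end{abstract}

\maketitle

\section{Introduction}

For a Lebesgue measurable set $E\subset\reals^d$ with $0<|E|<\infty$,
and for $q\in(2,\infty)$, define
\begin{equation}
f_E(\xi)=\int_E e^{-ix\cdot\xi}\,dx,
\qquad
\Phi_q(E)=\int_{\reals^d}|f_E(\xi)|^q\,d\xi .
\end{equation}
The ratio $\Phi_q(E)/|E|^{q-1}$ is bounded, by the Hausdorff-Young inequality,
and is invariant under invertible affine maps of $\reals^d$.
A set at which this ratio attains its supremum will be called a maximizer.

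Let $E^\star$ be the ball centered at $0$ with $|E^\star|=|E|$.
If $q$ is an even integer then Plancherel's theorem turns $\Phi_q(E)$ into a
multilinear form of the kind governed by the Riesz-Sobolev and
Brascamp-Lieb-Luttinger inequalities \cite{BLL}. Consequently
\begin{equation}\label{eq:question}
\Phi_q(E)\le\Phi_q(E^\star).
\end{equation}
By Burchard's inverse theorem \cite{burchard}, equality then holds only for ellipsoids.

Does \eqref{eq:question} hold for every $q>2$?
The problem of identifying the maximizers was studied by Christ \cite{christfourier}.
He proved that they exist for every $d\ge1$ and every $q\in(2,\infty)$,
and identified them as ellipsoids for certain dimensions and certain exponents
close to even integers.
Maldague \cite{maldague} analyzed the variant in which $\mathbf 1_E$ is replaced by any function
that it majorizes, again for $q$ close to even integers.
The discrete analogue, for exponential sums with a prescribed number of terms,
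goes back to Hardy and Littlewood \cite{HL}. There Alsalem \cite{alsalem} has recently
shown that long arithmetic progressions remain extremal for the $L^1$ norm.
All of these results favor the symmetric configuration, and we know of no pair
$(d,q)$ for which \eqref{eq:question} has been shown to fail.

This paper shows that \eqref{eq:question} is false in every dimension $d\ge2$,
for an explicit interval of exponents.

Our starting point is the perturbative method by which Christ \cite{christBLL}
characterized equality in the one-dimensional Brascamp-Lieb-Luttinger inequality.
The functional is expanded to second order about the symmetrized sets.
For perturbations concentrated near the boundary, the expansion collapses to a
quadratic form on the unit sphere, in which distant boundary points interact.
In \cite{christBLL} the sphere is $S^0$, and the rearrangement inequality
dictates the sign of the form. Versions on $S^{d-1}$, diagonalized by spherical harmonics,
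appear in \cite{christRS} and, for $\Phi_q$ with larger $q$ than will concern us,
in \cite{christfourier}.

We carry out this expansion for $q$ near $2$.
No rearrangement inequality is available to fix the sign,
and the two terms that make up the quadratic form are both infinite.
Their sum nonetheless has a meaning, and it takes positive values.

The following heuristic explains the range of exponents; it is not used in the proofs.
A ball distributes $|f_E|^2$ evenly over all directions, which is the least favorable
distribution for a norm stronger than $L^2$.
Put $\alpha=(q-2)(d+1)/2$, suppose that $\alpha<1$,
and corrugate the boundary with small height $a$ and large wave number $k$.
Some $L^2$ mass is pushed outward to frequencies $|\xi|\sim k$, at a cost of order $a^2k^{1-\alpha}$.
The corrugation also focuses, making $|f_E|^2$ uneven where $|\xi|\sim k^2$.
This yields a gain of order $a^2k^{2-2\alpha}$, which is larger.

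\section{Definitions and hypotheses}

From now on $d\ge2$ and $q>2$. Write
\begin{equation}
\alpha=\frac{(q-2)(d+1)}2,\qquad q_*=2+\frac2{d+1},\qquad m=\frac d2 .
\end{equation}
Thus $q<q_*$ if and only if $\alpha<1$, and $q(d+1)/2=d+1+\alpha$.
The closed unit ball is $B$. Frequencies are written as
$\xi=r\omega$ with $r=|\xi|$, or as $\xi=(\xi',\tau)\in\reals^{d-1}\times\reals$.
The symbol $\Avg$ denotes the mean of a $2\pi$--periodic function, and
\[
\kappa_q=\Avg_\beta|\cos\beta|^q .
\]
By $X\lesssim Y$ we mean $X\le CY$, with $C$ independent of the frequency variable
and of the large parameter under discussion.

\begin{definition}
A convex body $E\subset\reals^d$ is admissible if either

(i) its boundary is $C^\infty$, or

(ii) $d=2$, its boundary is a finite union of closed regular $C^\infty$ arcs,
and $E$ is not a polygon.
\end{definition}

The curvature is allowed to vanish on large parts of the boundary.
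Admissibility is used only through the next lemma.
For the method of stationary phase, with parameters, we refer to \cite[\S7.7]{hormander}.

\begin{lemma}\label{lemma:patch}
Let $E$ be admissible. After a rigid motion, part of the upper boundary of $E$
is the graph of a smooth function $\varphi$ over a ball $U\subset\reals^{d-1}$ centered at $0$,
with $\nabla\varphi(0)=0$ and $\varphi''$ negative definite, and
there is an open neighborhood $V\subset S^{d-1}$ of $e_d$ such that the following hold,
uniformly for $\omega$ in a neighborhood of $\overline V$.
The vector $\omega$ is the outer normal at a point
$x_+(\omega)=(y(\omega),\varphi(y(\omega)))$ with $y(\omega)\in U$, and as $r\to\infty$,
\begin{equation}\label{eq:twopoints}
f_E(r\omega)=r^{-(d+1)/2}\Big(A_+e^{-ir\omega\cdot x_+}+A_-e^{-ir\omega\cdot x_-}+O(r^{-1/2})\Big).
\end{equation}
Here $A_\pm,x_\pm$ are continuous functions of $\omega$, $A_+\ne0$, and
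$L(\omega)=\omega\cdot(x_+-x_-)>0$. Moreover, for $c\in C_c^\infty(U)$,
\begin{equation}\label{eq:onepoint}
\frac i\tau\int c(y)\,e^{-i(\xi'\cdot y+\tau\varphi(y))}\,dy
=r^{-(d+1)/2}\Big(A_+\,c(y(\omega))\,e^{-ir\omega\cdot x_+}+O(r^{-1})\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the outer unit normal. By the divergence theorem,
\begin{equation}\label{eq:divergence}
f_E(r\omega)=\frac ir\int_{\partial E}e^{-ir\omega\cdot x}\,\omega\cdot \mathbf n(x)\,dS(x).
\end{equation}
The phase is stationary where $\mathbf n=\pm\omega$.

In case (i), the critical values of the Gauss map form a closed null set, by Sard's theorem.
Choose $\omega_0$ so that both $\pm\omega_0$ are regular values, and rotate $\omega_0$ to $e_d$.
The set of boundary points with a given normal is convex, so for a regular value it is a single point.
Thus for $\omega$ near $e_d$ there are exactly two stationary points $x_\pm(\omega)$,
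both nondegenerate, and stationary phase gives \eqref{eq:twopoints}.

In case (ii), the normals at points of positive curvature fill at least an open arc of $S^1$.
Choose $\omega_0$ in that arc so that neither of $\pm\omega_0$ is a critical value of the
Gauss map of any of the boundary arcs, or a normal at any of their endpoints.
For $\omega$ near $\omega_0$ the endpoints contribute $O(r^{-2})$ to \eqref{eq:divergence}.
There is either one nondegenerate point with normal $-\omega$, or none.
If there is none, take $A_-=0$ and let $x_-$ be a fixed interior point of $E$.

On the graph of $\varphi$ one has $\omega\cdot\mathbf n\,dS=(\omega_d-\omega'\cdot\nabla\varphi)\,dy$,
which equals $\omega_d^{-1}\,dy$ at the stationary point.
Since $r\omega_d=\tau$, the same coefficient $A_+$ appears in \eqref{eq:onepoint}.
\end{proof}

Several classical properties of Bessel functions will be needed \cite{olver}, \cite{watson}.
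Uniformly for $\mu\ge0$ and $r\ge\max(2\mu,1)$, the Liouville-Green approximation gives
\begin{equation}\label{eq:debye}
\sqrt{\frac{\pi r}2}\,J_\mu(r)
=\cos\Big(r-\frac{\mu\pi}2-\frac\pi4+b_\mu(r)\Big)+O\Big(\frac{\mu^2}{r^2}+\frac1r\Big),
\end{equation}
where $b_\mu(r)=\sqrt{r^2-\mu^2}-r+\mu\arcsin(\mu/r)$. In this range,
\begin{equation}\label{eq:bprops}
b_\mu(r)=\frac{\mu^2}{2r}\Big(1+O\Big(\frac{\mu^2}{r^2}\Big)\Big),
\qquad
b_\mu'(r)=\sqrt{1-\frac{\mu^2}{r^2}}-1=O\Big(\frac{\mu^2}{r^2}\Big).
\end{equation}
For the fixed order $m$, the modulus and argument of the Hankel function provide an exact representation
\begin{equation}\label{eq:modulus}
\sqrt{\frac{\pi r}2}\,J_m(r)=A(r)\cos\phi(r),
\end{equation}
in which $A=1+O(r^{-2})$, $\phi=r-\frac{m\pi}2-\frac\pi4+O(r^{-1})$,
and $\phi'=1+O(r^{-2})$ as $r\to\infty$.
Finally, for $\mu\ge1$,
\begin{equation}\label{eq:small}
\int_0^\infty J_\mu(r)^2\,\frac{dr}r=\frac1{2\mu},
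\qquad
|J_\mu(r)|\le\frac{(r/2)^\mu}{\Gamma(\mu+1)}\le\Big(\frac e4\Big)^\mu
\ \text{ if }0\le r\le\frac\mu2 .
\end{equation}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $2<q<q_*$. There are centrally symmetric, strictly convex bodies $E$
with real analytic boundary, arbitrarily close to $B$ in the $C^\infty$ topology, for which
\[
|E|=|B|\qquad\text{and}\qquad\Phi_q(E)>\Phi_q(B).
\]
In particular \eqref{eq:question} is false, and no ellipsoid is a maximizer.
\end{theorem}

This is a consequence of a more precise statement.
Let $k\ge2$ be even, and let $Y$ be a real spherical harmonic of degree $k$
with $\int_{S^{d-1}}Y^2=1$. For small $|\eps|$ define
\begin{equation}\label{eq:Eeps}
E_\eps=\{\rho\theta:\ \theta\in S^{d-1},\ \rho\ge0,\ \rho^d\le1+d\eps Y(\theta)\}.
\end{equation}
Since $Y$ has mean zero, $|E_\eps|=|B|$. Put
\[
W(r)=|r^{-m}J_m(r)|^{q-2},\qquad c_q=(2/\pi)^{q/2}\kappa_q .
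\]

\begin{theorem}\label{thm:main2}
Let $d\ge2$ and $q>2$. For each even $k\ge2$ the limit
\begin{equation}\label{eq:Qk}
Q_k=\lim_{R\to\infty}\int_0^RW(r)\big[(q-1)J_{m+k-1}(r)^2-J_m(r)^2\big]\,r\,dr
\end{equation}
exists, and as $\eps\to0$,
\begin{equation}\label{eq:expansion}
\Phi_q(E_\eps)=\Phi_q(B)+\tfrac q2(2\pi)^{dq/2}\,Q_k\,\eps^2+o(\eps^2).
\end{equation}
As $k\to\infty$ through even integers, the following hold.

{\rm(i)} If $q<q_*$ then
$\displaystyle k^{2\alpha-2}Q_k\to(q-2)\,c_q\int_0^\infty t^{-\alpha}\sin^2\Big(\frac1{2t}\Big)\,dt\in(0,\infty)$.

{\rm(ii)} If $q=q_*$ then $Q_k=-\frac d{d+1}\,c_q\log k+O(1)$.

{\rm(iii)} If $q>q_*$ then $\displaystyle Q_k\to-\int_0^\infty WJ_m^2\,r\,dr\in(-\infty,0)$.
\end{theorem}

Theorem~\ref{thm:main} follows by fixing a large even $k$ and letting $\eps\to0$.
Conclusions (ii) and (iii) show that $q_*$ is the exact threshold for this instability.

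The obstruction comes from curvature, and is not special to the sphere.

\begin{theorem}\label{thm:convex}
Let $d\ge2$ and $2<q<q_*$, and let $E$ be an admissible convex body.
There are convex bodies $E'$, arbitrarily close to $E$ in the Hausdorff metric,
with $|E'|=|E|$ and $\Phi_q(E')>\Phi_q(E)$.
\end{theorem}

\begin{corollary}
Let $d\ge2$ and $2<q<q_*$. The supremum of $\Phi_q(E)/|E|^{q-1}$ over convex bodies is attained,
and no body attaining it has $C^\infty$ boundary.
If $d=2$ and such a body is bounded by finitely many regular $C^\infty$ arcs, then it is a polygon.
\end{corollary}

Indeed, by John's theorem and Blaschke's selection theorem, a maximizing sequence of convex bodies
has a subsequence whose affine images converge to a convex body.
The functional passes to the limit by the Hausdorff-Young inequality.
The other assertions follow from Theorem~\ref{thm:convex}.
The emergence of polygons from a high frequency instability under a convexity constraint
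is familiar in shape optimization; see Lamboley and Novruzi \cite{LN}.

In the plane there is an elementary family of counterexamples.

\begin{proposition}\label{prop:polygons}
Let $d=2$ and $2<q<\frac83$. Let $P_N$ be a regular $N$-gon of area $\pi$.
There exists $c>0$ such that for all sufficiently large even $N$,
\[
\Phi_q(P_N)\ge\Phi_q(B)+cN^{-2-2\alpha}.
\]
\end{proposition}

We do not identify the maximizers. Nor do we decide whether \eqref{eq:question}
holds when $d=1$, or for general $q\ge q_*$.

\medskip
The proofs are organized as follows.
In \S\ref{section:pert} we show that $\Phi_q(E_\eps)$ is twice differentiable,
although the formal expansion need not converge absolutely,
and we reduce its second derivative to the integral \eqref{eq:Qk}.
That integral is evaluated asymptotically in \S\ref{section:balls}.

Theorem~\ref{thm:convex} and Proposition~\ref{prop:polygons} use corrugations whose
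height is comparable to the square of their wavelength.
In the critical range of frequencies, one of the two terms of \eqref{eq:twopoints} is then
multiplied by a periodic function, obtained by running the free Schr\"odinger flow
from a function of modulus one. This is the mechanism of the Talbot effect in optics \cite{berry}.
The flow preserves the $L^2$ norm but not the modulus, so Jensen's inequality produces a gain.
The other frequencies are shown to cost less.

\section{Perturbative expansion}\label{section:pert}

Fix $k$ and $Y$, and write $f_\eps=f_{E_\eps}$.
This function is real, since $E_\eps=-E_\eps$.
Constants in this section may depend on $k$ and $Y$.
Fix a smooth nonincreasing function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{Perturbation analysis: high frequencies}

\begin{lemma}\label{lemma:tail}
There exists $\eps_0>0$ such that for all large $R$, the function
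\[
T_R(\eps)=\int_{\reals^d}\big(1-\eta(r/R)\big)\,|f_\eps(\xi)|^q\,d\xi
\]
belongs to $C^2([-\eps_0,\eps_0])$, with norm $O(R^{-\alpha})$.
\end{lemma}

\begin{proof}
For small $|\eps|$ the boundary of $E_\eps$ has positive curvature and depends smoothly on $\eps$.
Let $h_\eps$ be the support function of $E_\eps$.
In \eqref{eq:divergence} insert the partition of unity
$\zeta(\omega\cdot\mathbf n)+\zeta(-\omega\cdot\mathbf n)=1$,
where $\zeta$ is smooth and equals $1$ near $1$.
By central symmetry the two resulting integrals are complex conjugates.
Each has a single, nondegenerate, stationary point. Therefore
\[
f_\eps(r\omega)=r^{-(d+1)/2}\Re\big(a(r,\omega,\eps)\,e^{irh_\eps(\omega)}\big),
\]
where for $r\ge r_0$ and $|\eps|\le\eps_0$ the amplitude satisfies $|a|\ge c>0$
and $|\partial_r^j\partial_\eps^la|\le C_{j,l}\,r^{-j}$.

For fixed $\omega$ let $\psi=rh_\eps(\omega)+\arg a$, with a continuous branch of the argument.
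After increasing $r_0$ we have $\partial_r\psi\ge\frac12$,
and $\partial_\eps^l\psi=O(r)$ for $l=1,2$.
Write $|\cos\psi|^q=\kappa_q+P'(\psi)$, where $P$ is periodic and of class $C^3$.
Set
\[
g=\big(1-\eta(r/R)\big)\,r^{-2-\alpha}|a|^q .
\]
Polar coordinates and one integration by parts give
\[
T_R(\eps)=\kappa_q\int_{S^{d-1}}\int_R^\infty g\,dr\,d\omega
-\int_{S^{d-1}}\int_R^\infty\partial_r\Big(\frac g{\partial_r\psi}\Big)P(\psi)\,dr\,d\omega .
\]
The first integrand and its $\eps$--derivatives are $O(r^{-2-\alpha})$.
The factor $\partial_r(g/\partial_r\psi)$ and its $\eps$--derivatives are $O(r^{-3-\alpha})$,
while $P(\psi)$ and its first two $\eps$--derivatives are $O(r^2)$.
Thus we may differentiate twice under the integral signs, and all the resulting
integrands are $O(r^{-1-\alpha})$.
\end{proof}

\subsection{Perturbation analysis: reduction to the sphere}

In the variable $s=(\rho^d-1)/d$ we have
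\[
f_\eps(\xi)=f_0(\xi)+\int_{S^{d-1}}\int_0^{\eps Y(\theta)}e^{-i\rho(s)\xi\cdot\theta}\,ds\,d\theta,
\]
with $\rho(0)=\rho'(0)=1$. Let $w_1,w_2$ be the first and second derivatives of $f_\eps$ at $\eps=0$.
Then
\[
w_1(\xi)=\int_{S^{d-1}}Y(\theta)e^{-i\xi\cdot\theta}\,d\theta,
\qquad
w_2(\xi)=\int_{S^{d-1}}Y(\theta)^2\,r\partial_r\big(e^{-ir\omega\cdot\theta}\big)\,d\theta .
\]
The Funk-Hecke formula gives
\[
f_0(r\omega)=(2\pi)^mr^{-m}J_m(r),
\qquad
w_1(r\omega)=(2\pi)^m(-i)^kr^{1-m}J_{m+k-1}(r)Y(\omega),
\]
and
\[
\int_{S^{d-1}}w_2(r\omega)\,d\omega
=(2\pi)^m\,r\partial_r\big(r^{1-m}J_{m-1}(r)\big)
=-(2\pi)^mr^{2-m}J_m(r).
\]
Since $q>2$, the function $|f_\eps|^q$ is $C^2$ in $\eps$.
Its first derivative at $0$ has mean zero over each sphere $|\xi|=r$.
Its second derivative at $0$ is $q|f_0|^{q-2}[(q-1)w_1^2+f_0w_2]$. Hence
\begin{multline}\label{eq:truncated}
\partial_\eps^2\Big|_{\eps=0}\int\eta(r/R)\,|f_\eps|^q\,d\xi
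\\
=q(2\pi)^{dq/2}\int_0^\infty\eta(r/R)\,W\big[(q-1)J_{m+k-1}^2-J_m^2\big]\,r\,dr .
\end{multline}

By Lemma~\ref{lemma:tail}, $\Phi_q(E_\eps)$ is a $C^2$ function of $\eps$,
its first derivative vanishes at $0$, and its second derivative at $0$
is the limit of \eqref{eq:truncated} as $R\to\infty$.
The cutoff $\eta(r/R)$ is an average of sharp cutoffs at radii in $[R,2R]$.
Therefore \eqref{eq:expansion} holds, provided that the limit \eqref{eq:Qk} exists.
This is verified in the next section.

As a check, let $g=r^{-m}J_m$. Then $g'=-r^{-m}J_{m+1}$ and $(r^{d+1}g')'=-r^{d+1}g$,
so for $k=2$ the integrand in \eqref{eq:Qk} is the derivative of $r^{d+1}|g|^{q-2}gg'=O(r^{-\alpha})$.
Thus $Q_2=0$, as affine invariance requires.

\section{Analysis for balls}\label{section:balls}

Let $\mu=m+k-1$ and $b=b_\mu$. Constants in this section are independent of $k$.

\begin{lemma}\label{lemma:Qk}
The limit \eqref{eq:Qk} exists, and
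\begin{equation}\label{eq:Qkformula}
Q_k=(q-2)\,c_q\int_{2\mu}^\infty r^{-\alpha}\sin^2b(r)\,dr
-\int_0^{2\mu}WJ_m^2\,r\,dr+O(\mu^{1-\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Since $W\lesssim(1+r)^{-\alpha}$, the two facts in \eqref{eq:small} give
\[
\int_0^{2\mu}WJ_\mu^2\,r\,dr
\lesssim\mu^2(e/4)^{2\mu}+\mu^{-\alpha}\mu^2\int_0^\infty J_\mu^2\,\frac{dr}r
\lesssim\mu^{1-\alpha}.
\]

Now let $r\ge2\mu$. Because $\mu-m=k-1$ is odd, \eqref{eq:debye} and \eqref{eq:modulus} imply that
\[
\frac{\pi r}2J_\mu(r)^2=\sin^2\big(\phi(r)+b(r)\big)+O\Big(\frac{\mu^2}{r^2}+\frac1r\Big).
\]
Also $W=(2/\pi)^{(q-2)/2}r^{-\alpha}A^{q-2}|\cos\phi|^{q-2}$.
So the integrand in \eqref{eq:Qk} equals
\begin{equation}\label{eq:integrand}
(2/\pi)^{q/2}\,r^{-\alpha}\,G\big(\phi(r),b(r)\big)
+O\big(\mu^2r^{-2-\alpha}+r^{-1-\alpha}\big),
\end{equation}
where
\[
G(\phi,b)=|\cos\phi|^{q-2}\big[(q-1)\sin^2(\phi+b)-\cos^2\phi\big].
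\]
An integration by parts shows that
$(q-1)\Avg_\phi|\cos\phi|^{q-2}\sin^2\phi=\kappa_q$.
Expand $\sin^2(\phi+b)$. The cross term is odd in $\phi$, so
\begin{equation}\label{eq:meanG}
\Avg_\phi G(\phi,b)=\kappa_q\cos^2b+(q-1)\kappa_q\sin^2b-\kappa_q=(q-2)\kappa_q\sin^2b .
\end{equation}

Write $G-\Avg_\phi G=\partial_\phi G_1$, with $G_1$ periodic in both variables and of class $C^1$.
By \eqref{eq:bprops} and the estimate for $\phi'$,
\[
r^{-\alpha}\big(G-\Avg_\phi G\big)
=\frac d{dr}\Big(r^{-\alpha}G_1\big(\phi(r),b(r)\big)\Big)
+O\big(\mu^2r^{-2-\alpha}+r^{-1-\alpha}\big).
\]
The error terms here and in \eqref{eq:integrand} are absolutely integrable on $[2\mu,\infty)$,
with integral $O(\mu^{1-\alpha})$. The exact derivative contributes $O(\mu^{-\alpha})$.
Finally $r^{-\alpha}\sin^2b\lesssim\mu^4r^{-2-\alpha}$ is integrable. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
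It remains to establish (i), (ii), and (iii). By \eqref{eq:modulus},
$WJ_m^2\,r=(2/\pi)^{q/2}r^{-\alpha}A^q|\cos\phi|^q$ for $r\ge1$.

If $\alpha<1$ then the second integral in \eqref{eq:Qkformula} is $O(\mu^{1-\alpha})$.
In the first, substitute $r=\mu^2t$. By \eqref{eq:bprops}, $b(\mu^2t)\to1/(2t)$ for each $t>0$,
and $\sin^2b(\mu^2t)\lesssim\min(1,t^{-2})$. Dominated convergence gives (i).

If $\alpha>1$ then the first integral and the error term tend to zero. This gives (iii).

If $\alpha=1$ then the second integral is $c_q\log\mu+O(1)$.
In the first, the range $r\ge\mu^2$ contributes $O(1)$.
On $[2\mu,\mu^2]$ the function $r|b'(r)|=r-\sqrt{r^2-\mu^2}$ is monotone and at least $\frac12$,
so integration by parts gives $\int_{2\mu}^{\mu^2}r^{-1}\cos2b\,dr=O(1)$.
The first integral is therefore $\frac12\log\mu+O(1)$.
Since $(q_*-2)/2=1/(d+1)$, this gives (ii).
\end{proof}

\section{Analysis for convex bodies}\label{section:convex}

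\subsection{Two lemmas}

For $a,b\ge0$ define
\[
M(a,b)=\Avg_\beta\big|\sqrt a+\sqrt b\,e^{i\beta}\big|^q .
\]

\begin{lemma}\label{lemma:M}
If $2<q<4$ then for each $b\ge0$, the function $a\mapsto M(a,b)$ is strictly convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $p=q/2\in(1,2)$. For $b=0$ the function is $a^p$, so assume that $b>0$.
The function is continuous on $[0,\infty)$, and is $C^2$ for $a>0$ since $q>2$.
The binomial series and Parseval's identity give
\[
M(a,b)=\sum_{n\ge0}\binom pn^2a^nb^{p-n}\quad(a<b),
\qquad
M(a,b)=\sum_{n\ge0}\binom pn^2b^na^{p-n}\quad(a>b).
\]
For $a<b$, $\partial_a^2M>0$ because all the coefficients are positive.
For $a>b$, the terms with $n\ge2$ have positive second derivatives.
Keeping only $n=0,1$ gives
\[
\partial_a^2M\ge p(p-1)\,a^{p-2}\big(1-p(2-p)\,b/a\big)>0,
\]
since $p(2-p)<1$.
\end{proof}

\begin{lemma}\label{lemma:talbot}
Let $Z_0(\vartheta)=\sum_nz_ne^{in\vartheta}$ have modulus one, let $\gamma\in\reals$,
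and define $Z(\vartheta)=\sum_nz_ne^{in^2\gamma}e^{in\vartheta}$.
Then $\Avg|Z|^2=1$, and
\begin{equation}\label{eq:talbot}
\Avg_\vartheta|Z(\vartheta)|^2e^{-i\vartheta}
=\Avg_\vartheta Z_0(\vartheta+\gamma)\,\overline{Z_0(\vartheta-\gamma)}\,e^{-i\vartheta}.
\end{equation}
In particular $|Z|$ is not constant if the right-hand side is nonzero.
\end{lemma}

\begin{proof}
The first assertion is Parseval's identity.
Both sides of \eqref{eq:talbot} equal $\sum_nz_{n+1}\overline{z_n}\,e^{i(2n+1)\gamma}$.
\end{proof}

\subsection{The corrugation}

Let $\alpha<1$, let $E$ be admissible, and adopt the notation of Lemma~\ref{lemma:patch}.
Write $f=f_E$. Fix a real function $\chi\in C_c^\infty(U)$ with $\chi(0)\ne0$,
such that the normals to the graph of $\varphi$ over $\supp\chi$ lie in $V$.
For large $\lambda$ and for $\theta\in[0,2\pi]$ define
\[
h_\theta(y)=\lambda^{-2}\chi(y)\cos(\lambda y_1+\theta).
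\]
Let $E^\theta$ be obtained from $E$ by replacing the graph of $\varphi$ with that of $\varphi+h_\theta$.
The Hessian of $h_\theta$ is $O(\|\chi\|_\infty)+O(\lambda^{-1})$.
We take $\|\chi\|_\infty$ so small that $E^\theta$ is convex for all large $\lambda$.
Integration by parts shows that
\begin{equation}\label{eq:volume}
|E^\theta|-|E|=\int h_\theta=O(\lambda^{-4}).
\end{equation}

The Fourier transform of the indicator function of $E^\theta$ is $f+w_\theta$, where
\begin{equation}\label{eq:wtheta}
w_\theta(\xi)=\int e^{-i(\xi'\cdot y+\tau\varphi(y))}\,\frac{1-e^{-i\tau h_\theta(y)}}{i\tau}\,dy .
\end{equation}
Define
\[
\Delta(\xi)=\Avg_\theta|f(\xi)+w_\theta(\xi)|^q-|f(\xi)|^q .
\]
This is an even function. We will prove that
\begin{equation}\label{eq:goal}
\liminf_{\lambda\to\infty}\ \lambda^{2+2\alpha}\int_{\reals^d}\Delta(\xi)\,d\xi>0 .
\end{equation}
It then follows that for each large $\lambda$ some $\theta$ satisfies
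$\Phi_q(E^\theta)\ge\Phi_q(E)+c\lambda^{-2-2\alpha}$.
By \eqref{eq:volume}, dilating $E^\theta$ to restore its measure changes $\Phi_q$ by
$O(\lambda^{-4})=o(\lambda^{-2-2\alpha})$. Thus \eqref{eq:goal} implies Theorem~\ref{thm:convex}.

Let $\delta\in(0,1)$ be a small constant, to be chosen last. The critical region is
\[
\mathcal R_\delta=\{r\omega:\ \omega\in V\cup(-V),\ \ \delta\lambda^2\le r\le\delta^{-1}\lambda^2\}.
\]

\subsection{Frequencies outside the critical region}

\begin{lemma}\label{lemma:outside}
There exists $C<\infty$, independent of $\delta$, such that
\[
\liminf_{\lambda\to\infty}\ \lambda^{2+2\alpha}\int_{\reals^d\setminus\mathcal R_\delta}\Delta
\ \ge\ -C\delta^{1-\alpha}-C\delta^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Let $w=\Avg_\theta w_\theta$. By convexity of $z\mapsto|z|^q$,
\begin{equation}\label{eq:tangent}
\Delta\ge-q|f|^{q-1}|w| .
\end{equation}
The function $f$ is bounded, and by \eqref{eq:twopoints} it is
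$O((1+r)^{-(d+1)/2})$ for $\omega\in\pm V$.
For $\omega\notin\pm V$ and $y\in\supp\chi$ we have $|\xi'+\tau\nabla\varphi(y)|\gtrsim r$.

Consider first $r\le\delta\lambda^2$. Averaging \eqref{eq:wtheta} removes the rapid oscillation:
\[
w(\xi)=\int e^{-i(\xi'\cdot y+\tau\varphi(y))}\,\frac{1-J_0(\tau\lambda^{-2}\chi(y))}{i\tau}\,dy .
\]
The amplitude is supported in $\supp\chi$.
Since $J_0$ is even and entire with $J_0(0)=1$, the amplitude
and each of its $y$--derivatives are $O(r\lambda^{-4})$.
The graph has nonvanishing curvature, so
\[
|w|\lesssim\lambda^{-4}\,r\,(1+r)^{-(d-1)/2}.
\]
For $\omega\notin\pm V$ there is no stationary point, and $|w|\lesssim\lambda^{-4}(1+r)^{-d-1}$.
Therefore
\[
\int_{r\le\delta\lambda^2}|f|^{q-1}|w|\,d\xi
\lesssim\lambda^{-4}+\lambda^{-4}\int_0^{\delta\lambda^2}r^{-\alpha}\,dr
\lesssim\lambda^{-4}+\delta^{1-\alpha}\lambda^{-2-2\alpha}.
\]

Next let $r\ge\delta\lambda^2$ and $\omega\notin\pm V$. Write
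\[
w_\theta(\xi)=\int_0^1\int h_\theta(y)\,
e^{-i(\xi'\cdot y+\tau\varphi(y)+\sigma\tau h_\theta(y))}\,dy\,d\sigma .
\]
Since $\nabla h_\theta=O(\lambda^{-1})$, the gradient of the phase has size $\gtrsim r$ for large $\lambda$.
Derivatives of order $j\ge1$ of the phase are $O(r\lambda^{j-1})$,
and those of the amplitude are $O(\lambda^j)$.
Repeated integration by parts gives $|w_\theta|\le C_n(\lambda/r)^n$ for every $n$.
By \eqref{eq:tangent}, the integral of $\Delta$ over this region is at least $-C_\delta\lambda^{-4}$.

Finally, where $r\ge\delta^{-1}\lambda^2$ and $\omega\in\pm V$, use $\Delta\ge-|f|^q$.
The integral of $|f|^q$ over this region is $\lesssim(\delta^{-1}\lambda^2)^{-1-\alpha}$.
\end{proof}

\subsection{Frequencies in the critical region}

Let $\omega\in V$ and $r=\lambda^2t$, with $\delta\le t\le\delta^{-1}$.
Then $\tau=\lambda^2s$, where $s=t\omega_d$. Define
\[
H(\zeta)=\max_y\big(\varphi(y)+\zeta\cdot y\big)
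\]
for $\zeta$ near the set of slopes $\omega'/\omega_d$, $\omega\in\overline V$.
This function is smooth. At $\zeta=\xi'/\tau$ it satisfies
\[
\tau H=\xi\cdot x_+(\omega),\qquad\nabla H=y(\omega),\qquad H''=-\varphi''(y(\omega))^{-1}.
\]
Let $H_{11}>0$ denote the first diagonal entry of this last matrix.
Let $Z=Z_{t,\omega}$ be the function furnished by Lemma~\ref{lemma:talbot} from
\[
Z_0(\vartheta)=\exp\big(-is\chi(y(\omega))\cos\vartheta\big),
\qquad\gamma=-\frac{H_{11}}{2s}.
\]
It is jointly continuous in $(t,\omega,\vartheta)$.

\begin{lemma}\label{lemma:critical}
As $\lambda\to\infty$ with $\delta$ fixed, uniformly in $t,\omega,\theta$,
\[
r^{(d+1)/2}(f+w_\theta)(r\omega)
=A_+e^{-ir\omega\cdot x_+}Z\big(\theta+\lambda y_1(\omega)\big)+A_-e^{-ir\omega\cdot x_-}+o(1).
\]
\end{lemma}

\begin{proof}
Expand
\[
e^{-is\chi(y)\cos\vartheta}-1=\sum_nc_n(y)e^{in\vartheta}.
\]
The functions $c_n$ are supported in $\supp\chi$, and each of their $C^j$ norms
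decays rapidly in $n$, uniformly for bounded $s$. By \eqref{eq:wtheta},
\[
w_\theta(\xi)=\sum_ne^{in\theta}\,\frac i\tau\int c_n(y)\,
e^{-i((\xi'-n\lambda e_1)\cdot y+\tau\varphi(y))}\,dy .
\]
By nonvanishing curvature, the $n$-th term is $O((1+|n|)^{-2}r^{-(d+1)/2})$.
It therefore suffices to find its asymptotics for fixed $n$.

Apply \eqref{eq:onepoint} at the frequency $(\xi'-n\lambda e_1,\tau)$.
Its direction is $\omega+O(\lambda^{-1})$, and its length is $r(1+O(\lambda^{-1}))$.
By Taylor's theorem, the phase in \eqref{eq:onepoint} becomes
\[
\tau H\Big(\frac{\xi'}\tau-\frac{n}{\lambda s}\,e_1\Big)
=\xi\cdot x_+(\omega)-n\lambda y_1(\omega)+\frac{n^2H_{11}}{2s}+O(\lambda^{-1}).
\]
Hence the $n$-th term, multiplied by $r^{(d+1)/2}$, equals
\[
A_+e^{-ir\omega\cdot x_+}\,c_n(y(\omega))\,e^{in^2\gamma}\,e^{in(\theta+\lambda y_1(\omega))}+o(1).
\]
Summing over $n$ gives $A_+e^{-ir\omega\cdot x_+}(Z(\theta+\lambda y_1(\omega))-1)+o(1)$.
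Adding \eqref{eq:twopoints} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The shift by $\lambda y_1(\omega)$ disappears upon averaging in $\theta$.
So by Lemma~\ref{lemma:critical} and \eqref{eq:twopoints},
\[
r^{d+1+\alpha}\Delta(r\omega)
=\Avg_\vartheta\big|A_+Z(\vartheta)+A_-e^{irL}\big|^q-\big|A_++A_-e^{irL}\big|^q+o(1).
\]
Here $rL=\lambda^2tL(\omega)$ with $L(\omega)>0$.
For a continuous function $\Psi(t,\beta)$ that is periodic in $\beta$,
the Riemann-Lebesgue lemma and approximation by trigonometric polynomials give
\begin{equation}\label{eq:equidistribution}
\int_\delta^{1/\delta}\Psi(t,\lambda^2tL)\,dt\to\int_\delta^{1/\delta}\Avg_\beta\Psi(t,\beta)\,dt .
\end{equation}
Consequently
\begin{equation}\label{eq:gain}
\lim_{\lambda\to\infty}\lambda^{2+2\alpha}\int_{\mathcal R_\delta}\Delta
=2\int_V\int_\delta^{1/\delta}t^{-2-\alpha}\,\Gamma(t,\omega)\,dt\,d\omega,
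\end{equation}
where
\[
\Gamma(t,\omega)=\Avg_\vartheta M\big(|A_+|^2|Z(\vartheta)|^2,|A_-|^2\big)-M\big(|A_+|^2,|A_-|^2\big).
\]

The function $\Gamma$ is continuous on $(0,\infty)\times V$, and does not depend on $\delta$.
Since $\Avg|Z|^2=1$ and $q<q_*<4$, Lemma~\ref{lemma:M} and Jensen's inequality show that $\Gamma\ge0$,
with strict inequality wherever $|Z|$ is nonconstant.
For $\omega=e_d$, the right-hand side of \eqref{eq:talbot} is
\[
\Avg_\vartheta e^{2it\chi(0)\sin\gamma\sin\vartheta}e^{-i\vartheta}
=-J_1\Big(2t\chi(0)\sin\frac{H_{11}}{2t}\Big).
\]
The argument of $J_1$ is a nonconstant continuous function of $t$,
and the zeros of $J_1$ are isolated. So $\Gamma(t,e_d)>0$ for some $t$.

The right-hand side of \eqref{eq:gain} is thus bounded below by a positive constant,
uniformly for all small $\delta$.
Choosing $\delta$ small enough in Lemma~\ref{lemma:outside} yields \eqref{eq:goal}.
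\end{proof}

\section{Analysis for polygons}

We now prove Proposition~\ref{prop:polygons}.
Here $d=2$, $\alpha=\frac32(q-2)<1$, and $N$ is even.
Rotations take over the role that averaging in $\theta$ played in \S\ref{section:convex}.

Center $P_N$ at the origin, with the midpoint of one edge on the positive horizontal axis.
For $|\theta|\le\pi/N$ its boundary is $\rho(\theta)=a_N/\cos\theta$,
where $a_N^2N\tan(\pi/N)=\pi$. Hence for all $\theta$,
\[
\rho(\theta)=1+N^{-2}p(N\theta)+O(N^{-4}),
\]
where $p$ is $2\pi$--periodic and $p(\vartheta)=\frac12\vartheta^2-\frac16\pi^2$ on $[-\pi,\pi]$.

In polar coordinates $(r,\beta)$ we have $f_{P_N}=\sum_ng_n(r)e^{inN\beta}$, with
\begin{equation}\label{eq:gn}
g_n(r)=\delta_{n,0}\,f_B(r)
+(-i)^{nN}\int_0^{2\pi}e^{-inN\theta}\int_1^{\rho(\theta)}J_{nN}(rs)\,s\,ds\,d\theta .
\end{equation}
Put $\Delta(r)=\Avg_\beta|f_{P_N}(r,\beta)|^q-|f_B(r)|^q$, so that
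\[
\Phi_q(P_N)-\Phi_q(B)=2\pi\int_0^\infty\Delta(r)\,r\,dr .
\]

Since $P_N$ and $B$ have equal areas, $J_0(rs)$ may be replaced by $J_0(rs)-J_0(r)$
in the formula for $g_0$. Therefore $|g_0-f_B|\lesssim N^{-4}r(1+r)^{-1/2}$.
By convexity, $\Delta\ge-q|f_B|^{q-1}|g_0-f_B|$. Also $\Delta\ge-|f_B|^q$,
and $|f_B|\lesssim(1+r)^{-3/2}$.
Use the first lower bound for $r\le\delta N^2$, and the second for $r\ge\delta^{-1}N^2$.
The contribution of these two ranges to $\int\Delta\,r\,dr$ is at least
\begin{equation}\label{eq:polyloss}
-C\big(\delta^{1-\alpha}+\delta^{1+\alpha}\big)N^{-2-2\alpha}.
\end{equation}

Now let $r=N^2t$ with $\delta\le t\le\delta^{-1}$, and fix $n$.
For $s=1+N^{-2}x$ with $x$ bounded, \eqref{eq:debye} and \eqref{eq:bprops} give
\[
(-i)^{nN}J_{nN}(rs)=\sqrt{\frac2{\pi r}}\Big(\cos\Big(r-\frac\pi4+tx+\frac{n^2}{2t}\Big)+o(1)\Big),
\]
because $nN$ is even. Insert this into \eqref{eq:gn} and integrate in $x$.
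The term from the endpoint $x=0$ integrates to zero in $\theta$ when $n\ne0$.
When $n=0$ it cancels $f_B(r)=\sqrt{8\pi}\,r^{-3/2}(\sin(r-\frac\pi4)+o(1))$.
Thus
\[
g_n(r)=\sqrt{8\pi}\,r^{-3/2}
\Big(\Avg_\vartheta e^{-in\vartheta}\sin\Big(r-\frac\pi4+tp(\vartheta)+\frac{n^2}{2t}\Big)+o(1)\Big),
\]
uniformly in $t$. The mean on the right is the $n$-th Fourier coefficient of
$\Im(e^{i(r-\pi/4)}Z_t)$, where $Z_t$ is furnished by Lemma~\ref{lemma:talbot}
from $Z_0=e^{itp}$ and $\gamma=1/(2t)$.

Let $\sigma_K$ denote the $K$-th Fej\'er mean, which is a contraction on $L^q$
and involves only finitely many coefficients. For fixed $K$,
\[
\Avg_\beta|f_{P_N}(r,\beta)|^q
\ge(8\pi)^{q/2}r^{-3-\alpha}
\Big(\Avg_\vartheta\big|\Im\big(e^{i(r-\pi/4)}\sigma_KZ_t(\vartheta)\big)\big|^q+o(1)\Big).
\]
Let $N\to\infty$ using \eqref{eq:equidistribution}, and then let $K\to\infty$ using Fatou's lemma.
We obtain
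\begin{multline}\label{eq:polygain}
\liminf_{N\to\infty}N^{2+2\alpha}\int_{\delta N^2}^{N^2/\delta}\Delta(r)\,r\,dr
\\
\ge(8\pi)^{q/2}\kappa_q\int_\delta^{1/\delta}t^{-2-\alpha}\big(\Avg|Z_t|^q-1\big)\,dt .
\end{multline}

Since $\Avg|Z_t|^2=1$, the integrand is nonnegative, and it is positive whenever $|Z_t|$ is nonconstant.
As $t\to\infty$, the right-hand side of \eqref{eq:talbot} tends to
\[
\Avg_\vartheta e^{ip'(\vartheta)}e^{-i\vartheta}=1,
\]
because $p'(\vartheta)=\vartheta$ on $(-\pi,\pi)$.
So the integrand in \eqref{eq:polygain} is positive for all large $t$.
For sufficiently small $\delta$ the gain \eqref{eq:polygain} exceeds the loss \eqref{eq:polyloss},
and Proposition~\ref{prop:polygons} is proved.
\qed

\end{document}
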